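\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
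\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Vanishing cohomology under high order perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the top cohomology of the Milnor fiber of an arbitrary hypersurface singularity survives, as a mixed Hodge structure with monodromy, in every perturbation of sufficiently high order. The bound on the order is explicit and cannot be improved in general. Unlike in the theory of Iomdin--L\^e series, nothing is assumed about the critical locus or the shape of the perturbation. We deduce constraints on Jordan blocks in terms of tangent cones, and we prove a parallel result for Bernstein--Sato polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

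A function with an isolated critical point is determined by a finite jet. A function with a non-isolated critical point is not: terms of arbitrarily high order can change the homotopy type of its Milnor fiber. The subject of this paper is the part of the vanishing cohomology that such terms cannot destroy.

Let $X$ be a smooth complex variety of dimension $n\geq 2$, let $x\in X$ be a point with ideal $\fm$, and let $f$ be a nonzero regular function with $f(x)=0$. We write $F_f$ for the Milnor fiber of $f$ at $x$. The groups $H^i(F_f)=H^i(F_f,\QQ)$ vanish for $i\geq n$, and each of them carries a mixed Hodge structure and a monodromy operator.

The relation between $F_f$ and $F_g$ is well understood for certain special $g$ close to $f$. Suppose that the critical locus of $f$ is a curve and that $g=f+\ell^d$, with $\ell$ a general linear form and $d\gg0$. The Milnor number of $g$ was computed by Iomdin \cite{Iom} and L\^e \cite{Le80}, and the characteristic polynomial of its monodromy by Siersma \cite{Sie}. A formula for its spectrum was conjectured by Steenbrink \cite{Ste89} and proved by Saito \cite{Sai91}. For critical loci of higher dimension, Guibert, Loeser and Merle \cite{GLM} obtained a motivic formula for $f+h^d$. Massey \cite{Mas} and Tib\u{a}r \cite{Tib} studied the result of adding several high powers in succession; in particular, Tib\u{a}r embedded the top homology of $F_f$ in the Milnor lattice of an isolated singularity obtained in this way.

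All of these results use the shape of the perturbation. Moreover, the formulas for the spectrum are identities between alternating sums, in which the individual groups $H^i(F_f)$ are not visible. They leave open the following problem: \emph{is the vanishing cohomology of $f$, with its monodromy and Hodge structure, present in that of every function sufficiently close to $f$ in the $\fm$-adic topology?} In degrees $0<i<n-1$ this fails as soon as $H^i(F_f)\neq0$, since $f$ is a limit of isolated singularities. We prove that in the top degree the answer is always positive.

To say how close is close enough, let $J_f$ be the ideal generated by the partial derivatives of $f$. Call an arc $\gamma\colon(\CC,0)\to(X,x)$ \emph{radial} for $f$ if $\ord_\gamma f=\ord_\gamma\fm+\ord_\gamma J_f<\infty$, and put
$$e(f):=\sup\left\{\frac{\ord_\gamma f}{\ord_\gamma \fm}\ \Big|\ \gamma\text{ radial for }f\right\}.$$
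This is a rational number that can be read off a log resolution. It is equal to the degree when $f$ is homogeneous; see \S\ref{scn:e}.

\begin{intro-theorem}\label{main}
If $g-f\in\fm^d$ for an integer $d>e(f)$, then there are morphisms of mixed Hodge structures
$$H^i(F_g)\longrightarrow H^i(F_f)$$
that commute with the monodromy, and the one for $i=n-1$ is surjective.
\end{intro-theorem}

The con\-di\-tion $d>e(f)$ cannot be weakened to $d\geq e(f)$; see Example \ref{optimal}. If $f$ has an isolated critical point, the theorem is in substance a consequence of the results of Teissier \cite{Tei} on topological determinacy and of Varchenko \cite{Var} on $\mu$-constant families. The point here is that $f$ and $g$ need not be equisingular in any sense.

We denote by $H^i(F_f)_\lambda$ the generalized $\lambda$-eigenspace of the monodromy on $H^i(F_f,\CC)$, and by $h^{p,q}_\lambda(f)$ the Hodge numbers of $H^{n-1}(F_f)_\lambda$. We put $c_\lambda=n-1$ for $\lambda\neq1$, and $c_1=n$.

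\begin{intro-corollary}\label{cor_main}
Assume either that $g-f\in\fm^d$ with $d>e(f)$, or that $X=\AAA^n$, $x=0$, and $f$ is the initial form of $g$ with respect to some positive integer weights. Then the following hold:
\begin{enumerate}
\item[(i)] $h^{p,q}_\lambda(g)\geq h^{p,q}_\lambda(f)$ for all $p$, $q$, and $\lambda$.
\item[(ii)] If $g$ has an isolated critical point, then for every $k\in\ZZ$ its monodromy has at least $\dim\gr^W_{c_\lambda+k}H^{n-1}(F_f)_\lambda$ Jordan blocks with eigenvalue $\lambda$ and size $>|k|$.
\end{enumerate}
\end{intro-corollary}

The initial form is allowed to have arbitrary singularities, and even multiple components. Its monodromy has finite order, so in this case the Jordan blocks in (ii) are detected only by the weights. Malgrange's example \cite{Mal73} of a block of maximal size is a special instance; see Example \ref{squares}.

Theorem \ref{main} is deduced from a result on the parts of the Milnor fiber that shrink at a prescribed rate. Given a nonzero ideal $\fa\subseteq\fm$ and $e\in\QQ_{>0}$, we consider in $F_f\subseteq f^{-1}(\eta)$ the region where $|\fa|^e\leq C|\eta|$, for a large constant $C$. We denote its cohomology by $H^i_e(f,\fa)$; precise definitions are given in \S\ref{scn:def} and \S\ref{scn:top}.

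\begin{intro-theorem}\label{truncation}
The groups $H^i_e(f,\fa)$ carry mixed Hodge structures and monodromy operators, with the following properties:
\begin{enumerate}
\item[(i)] The restriction maps $H^i(F_f)\to H^i_e(f,\fa)$ are morphisms of mixed Hodge structures that commute with the monodromy; see \S\ref{scn:def}.
\item[(ii)] The restriction map is surjective for $i=n-1$; see \S\ref{scn:surj}.
\item[(iii)] If $g\neq0$ and $(g-f)^b$ lies in the integral closure of $\fa^c$, for positive integers $b$ and $c$ with $c/b>e$, then $H^i_e(g,\fa)\simeq H^i_e(f,\fa)$, compatibly with the mixed Hodge structures and the monodromy; see \S\ref{scn:dep}.
\item[(iv)] If $\fa=\fm$ and $e\geq e(f)$, then all restriction maps are isomorphisms; see \S\ref{scn:stab}.
\end{enumerate}
\end{intro-theorem}

When $\fa$ is generated by a general linear form, these regions are the ones in L\^e's polar filtration \cite{Le75}. It follows from (i) that they induce a filtration by mixed Hodge substructures in every dimension. For plane curves, the relation between the polar filtration and Hodge theory was studied by Steenbrink and Zucker \cite{SZ}.

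Our last result concerns the local Bernstein--Sato polynomial $b_{f,x}(s)$, whose roots are finer invariants than the eigenvalues of the monodromy.

\begin{intro-theorem}\label{bfunction}
Let $-\alpha$ be a root of $b_{f,x}$ of multiplicity $m$, and assume that no root of $b_{f,y}$, for $y\neq x$ in a neighborhood of $x$, is congruent to $-\alpha$ modulo $\ZZ$. If $g-f\in\fm^d$ with $d\geq(n+1)e(f)$, then $-\alpha$ is a root of $b_{g,x}$ of multiplicity at least $m$.
\end{intro-theorem}

This is a consequence of a divisibility statement that holds with no assumption on the nearby points, Theorem \ref{divisibility}. The results above may be compared with the $\fm$-adic semicontinuity of log canonical thresholds, due to Koll\'ar \cite{Kol} and to de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

The proof of Theorem \ref{truncation} takes place on an affine chart of a blow-up, on which $g/f$ is a unit. The use of such models is familiar from the non-archimedean approach to Milnor fibers, where finite determinacy statements for vanishing cycles go back to Berkovich \cite{Ber}; see also \cite{NS}. The chart is not proper over $X$, so nearby cycles do not commute with the push-forward. The localizations twisted by $f^{-\alpha}(\log f)^k$ do commute with it. We pass from one to the other following an idea of Beilinson \cite{Bei}, and then apply Artin vanishing.

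\section{Truncated Milnor fibers}

Since all statements are local, we assume that $X$ is affine, that $\fm$ is generated by algebraic coordinates $z_1,\ldots,z_n$, and that $f$ has no critical points in $U=X\smallsetminus f^{-1}(0)$. We write $|z|^2=\sum|z_i|^2$, and use this function only in a small analytic neighborhood of $x$.

\subsection{A brief review of nearby cycles}\label{scn:review}
We refer to \cite{Dim} for constructible complexes and to \cite{Sai90} for mixed Hodge modules. If $f$ is a regular function on a variety $W$, with zero locus $W_0$, we denote by $\Psi_f^W$ the complex of nearby cycles of $\QQ_W$, with no shift. It is the restriction to $W_0$ of the derived push-forward of the constant sheaf on the infinite cyclic cover of $W\smallsetminus W_0$ on which $\log f$ is defined. The deck transformations give the monodromy $T$. We will use the following facts.

\begin{enumerate}
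\item[(a)] The complex $\Psi^W_f$ underlies an object of $\mathbf{D}^b({\rm MHM}(W_0))$, for which we keep the same notation. The nearby cycle functor for mixed Hodge modules commutes with proper push-forward \cite[Theorem 2.14]{Sai90} and with restriction to open subsets. If $i_x$ is the inclusion of $x$ in $X$, then $H^i(F_f)=H^i(i_x^*\Psi^X_f)$ as mixed Hodge structures.
\item[(b)] The functors $\varphi_*$ and $\varphi^*$ associated to a morphism $\varphi$, and their adjunction maps, lift to the derived categories of mixed Hodge modules. A morphism in these categories is an isomorphism if the underlying morphism of constructible complexes is one.
\item[(c)] (Artin vanishing, \cite[\S4.1]{BBD}.) If $\pi\colon W\to X$ is an affine morphism and $P$ is a perverse sheaf on $W$, then $H^i(i_x^*\pi_*P)=0$ for $i>0$. If $j$ is an affine open immersion, then $j_*$ and $j_!$ preserve perverse sheaves.
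\end{enumerate}
Here and below all functors are derived. Recall also that if $W\smallsetminus W_0$ is smooth of dimension $n$, then $\Psi_f^W[n-1]$ is perverse.

\subsection{Definition of the truncated cohomology}\label{scn:def}
Let $\fa\subseteq\fm$ be a nonzero ideal and let $e=p/q$, with $p$ and $q$ positive integers. We denote by $R_f$ the integral closure of $\shO(X)[\fa^p/f^q]$ in the function field of $X$, and put
$$\pi\colon Y=\Spec R_f\longrightarrow X.$$
This does not change if $p$ and $q$ are multiplied by the same integer. Since $R_f[1/f]=\shO(X)[1/f]$, the complement of $Y_0=\{f=0\}$ in $Y$ is identified with $U$. Since $\fa^pR_f\subseteq f^qR_f$, the elements of $\fa$ vanish on $Y_0$.

\begin{definition}
The \emph{truncated vanishing cohomology} of $f$ is the mixed Hodge structure
$$H^i_e(f,\fa):=H^i(i_x^*\pi_*\Psi^Y_f),$$
with the monodromy induced by that of $\Psi_f^Y$.
\end{definition}

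Note that $Y$ is an open subset of the normalized blow-up $\overline{\pi}\colon\overline{Y}\to X$ of the ideal $\fa^p+(f^q)$. As $\overline\pi$ is proper and is an isomorphism over $U$, we have $\Psi_f^X\simeq\overline\pi_*\Psi_f^{\overline Y}$. Restriction from $\overline Y$ to $Y$ therefore gives a morphism
$$\Psi^X_f\longrightarrow\pi_*\Psi^Y_f$$
in the derived category of mixed Hodge modules, commuting with $T$. On the underlying complexes it is the usual base change morphism. Applying $H^ii_x^*$, we obtain the \emph{restriction maps}
$$r^i_{f}\colon H^i(F_f)\longrightarrow H^i_e(f,\fa),$$
which satisfy Theorem \ref{truncation}(i) by construction.

\subsection{The topological description}\label{scn:top}
Choose generators $a_1,\ldots,a_m$ of $\fa^p$, and put
$$F_f=\{f=\eta,\ |z|\leq\epsilon\}\quad\text{and}\quad F^e_f=\Big\{z\in F_f\ \Big|\ \sum|a_k(z)|^2\leq C|\eta|^{2q}\Big\}.$$
Here one chooses first $\epsilon$ small, then $C$ large, and then $\eta\neq0$ small.

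\begin{lemma}\label{topological}
We have $H^i_e(f,\fa)\simeq H^i(F^e_f)$, and under this isomorphism $r_f^i$ is induced by the inclusion $F_f^e\subseteq F_f$.
\end{lemma}

\begin{proof}
The functions $w_k=a_k/f^q$ define a finite morphism $Y\to X\times\AAA^m$. Hence
$$K_{\epsilon,C}=\Big\{y\in Y\ \Big|\ |z|\leq\epsilon,\ \sum|w_k|^2\leq C\Big\}$$
is compact, and its intersection with $f^{-1}(\eta)$ is $F^e_f$. Fix an algebraic Whitney stratification of $Y$, with open stratum $U$, that satisfies Thom's condition $a_f$; see \cite{Hir}. By the semialgebraic Sard theorem, for $\epsilon$ small and $C$ large the two hypersurfaces bounding $K_{\epsilon,C}$, as well as their intersection, are transverse to the strata in $Y_0$. Since $\Psi^Y_f$ and $\pi_*\Psi^Y_f$ are algebraically constructible, for such $\epsilon$ and $C$ we have
$$H^i_e(f,\fa)\simeq H^i\big(Y_0\cap\{|z|<\epsilon\},\Psi_f^Y\big)\simeq H^i(Y_0\cap K_{\epsilon,C},\Psi_f^Y).$$

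The last group is the direct limit of the cohomology groups of the infinite cyclic covers of the sets $K_{\epsilon',C'}\cap\{0<|f|<\delta\}$, as $(\epsilon',C',\delta)$ decreases to $(\epsilon,C,0)$. By condition $a_f$ and compactness, for $(\epsilon',C')$ close to $(\epsilon,C)$ the boundary strata of $K_{\epsilon',C'}$ are transverse to all fibers $f^{-1}(\eta)$ with $\eta\neq0$ small. By Ehresmann's theorem, each of these covers is thus homotopy equivalent to $F^e_f$. The same description applies to $H^i(F_f)$, with the condition on the $w_k$ omitted. The base change morphism is given by restriction between the corresponding subsets of the cyclic cover of $U$, which proves the last assertion.
\end{proof}

\begin{remark}[{\bf The polar filtration}]
The lemma shows that the kernels of the maps $H^i(F_f)\to H^i_e(f,\fa)$ decrease when $e$ increases. They form a filtration of $H^i(F_f)$ by monodromy invariant mixed Hodge substructures. If $\fa=(\ell)$, then $F_f^e$ is the inverse image under $\ell\colon F_f\to\CC$ of a disc of radius comparable to $|\eta|^{1/e}$. For a general linear form $\ell$, we obtain in this way the filtration induced by L\^e's polar filtration.
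\end{remark}

\subsection{Twisted localizations and surjectivity}\label{scn:surj}
We now prove Theorem \ref{truncation}(ii).

\begin{theorem}\label{surjectivity}
For all $f$, $\fa$, and $e$ as above, we have $H^i_e(f,\fa)=0$ for $i\geq n$, and the map $r_f^{n-1}$ is surjective.
\end{theorem}

\begin{proof}
The vanishing follows by applying Artin vanishing to the perverse sheaf $\Psi^Y_f[n-1]$. For the second assertion, put
$$A=H^{n-1}(F_f)\quad\text{and}\quad B=H^{n-1}_e(f,\fa).$$
Choose a polynomial $P\in\QQ[u]$, with $P(0)\neq0$, such that $P(T)$ annihilates both $A$ and $B$, and let $V=\QQ[u]/(P)$. For $M=A$ or $M=B$, the map $a\otimes u^k\mapsto T^ka$ induces an isomorphism
\begin{equation}\label{coker}
{\rm Coker}\big(T\otimes u^{-1}-1\colon M\otimes V\to M\otimes V\big)\simeq M/P(T)M=M.
\end{equation}

Let $L$ be the pull-back to $U$, via $f$, of the local system on $\CC^*$ with fiber $V$ and monodromy $u^{-1}$. We write $j\colon U\hookrightarrow Y$ and $\iota\colon Y_0\hookrightarrow Y$ for the inclusions, and $j_X=\pi\circ j$. Since $L$ is trivial on the cyclic cover of $U$, we have the Wang triangle
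$$\iota^*j_*L\longrightarrow\Psi^Y_f\otimes V\xrightarrow{\ T\otimes u^{-1}-1\ }\Psi^Y_f\otimes V\xrightarrow{\ +1\ }.$$
There is a similar triangle on $X$, and base change maps it to the push-forward by $\pi$ of the one on $Y$. We take the cohomology of the stalks at $x$. Using (\ref{coker}) and the fact that $H^n(F_f)=H^n_e(f,\fa)=0$, we get a commutative square
$$\begin{array}{ccc}
A & \xrightarrow{\ \simeq\ } & H^n(i_x^*{j_X}_*L)\\[1mm]
{\scriptstyle r_f^{n-1}}\big\downarrow\phantom{\scriptstyle r_f^{n-1}} & & \big\downarrow\\[1mm]
B & \xrightarrow{\ \simeq\ } & H^n(i_x^*\pi_*\iota_*\iota^*j_*L).
\end{array}$$
Now ${j_X}_*L=\pi_*j_*L$, and the vertical map on the right is induced by the second morphism in the triangle
$$j_!L\longrightarrow j_*L\longrightarrow\iota_*\iota^*j_*L\xrightarrow{\ +1\ }.$$
Its cokernel therefore injects into $H^{n+1}(i_x^*\pi_*j_!L)$. This group is $0$ by Artin vanishing, because $j_!L[n]$ is perverse and $\pi$ is affine.
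\end{proof}

\begin{remark}
By the monodromy theorem, we may take $P=(u^N-1)^k$ for suitable $N$ and $k$. The $\Dmod_X$-module corresponding to ${j_X}_*L[n]$ is then
$$\bigoplus_{a=0}^{N-1}\bigoplus_{b=0}^{k-1}\shO_X[1/f]\,f^{-a/N}(\log f)^b.$$
The proof exhibits $A$ and $B$ as the multiplicity spaces of two quotients of this module that are supported at $x$, the first being the largest such quotient.
\end{remark}

\subsection{Dependence on the function}\label{scn:dep}
We first check that nearby cycles, as mixed Hodge modules, are not affected by a unit that is equal to $1$ on the zero fiber.

\begin{lemma}\label{unit}
Let $f$ and $u$ be regular functions on a variety $W$, such that $u$ vanishes at all points of $W_0=f^{-1}(0)$ and $1+u$ is invertible. Then there is an isomorphism $\Psi^W_f\simeq\Psi^W_{(1+u)f}$ in $\mathbf{D}^b({\rm MHM}(W_0))$ that commutes with the monodromy.
\end{lemma}

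\begin{proof}
Let $\mathcal{W}\subseteq W\times\AAA^1$ be the open subset where $1+\tau u\neq0$, with $\tau$ the coordinate on $\AAA^1$. The zero locus of $\Phi=(1+\tau u)f$ on $\mathcal W$ is $W_0\times\AAA^1$; we denote by $\varphi$ its projection to $W_0$. On the analytic neighborhood $\{|\tau u|<1\}$ of this locus, the principal branch of $\log(1+\tau u)$ identifies the cyclic covers defined by $\log\Phi$ and by $\log f$, compatibly with the deck transformations. We obtain an isomorphism of constructible complexes
\begin{equation}\label{constant_family}
\Psi_\Phi^{\mathcal W}\simeq\varphi^*\Psi^W_f.
\end{equation}
Since $\AAA^1$ is contractible, it follows from fact (b) in \S\ref{scn:review} that the adjunction morphism $\varphi^*\varphi_*\Psi^{\mathcal W}_\Phi\to\Psi^{\mathcal W}_\Phi$ is an isomorphism in the derived category of mixed Hodge modules.

For $c\in\{0,1\}$, let $i_c\colon W\hookrightarrow\mathcal W$ be the inclusion of the slice $\tau=c$. If we apply the nearby cycle functor to $\QQ_{\mathcal W}\to {i_c}_*\QQ_W$ and use adjunction, we get a morphism
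$$i_c^*\Psi^{\mathcal W}_\Phi\longrightarrow\Psi^W_{(1+cu)f}$$
in $\mathbf{D}^b({\rm MHM}(W_0))$. It is an isomorphism, since the identification of covers used in (\ref{constant_family}) restricts to the slice. Thus both $\Psi^W_f$ and $\Psi^W_{(1+u)f}$ are isomorphic to $\varphi_*\Psi^{\mathcal W}_\Phi$. All the morphisms involved commute with $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{truncation}(iii)]
Put $h=g-f$ and $u=h/f$. The function $h^{bq}$ is integral over $\fa^{cq}$, and since $cq>bp$ we have
$$\fa^{cq}R_f\subseteq f^{bq}\fa^{cq-bp}R_f\subseteq f^{bq}\fa R_f.$$
Hence $u^{bq}$ is integral over the ideal $\fa R_f$. As $R_f$ is normal, $u$ lies in $R_f$, and it vanishes wherever $\fa$ does. In particular, it vanishes on $Y_0$.

It follows that $W=\Spec R_f[f/g]$, which is the open subset of $Y$ where $1+u\neq0$, contains $Y_0$. The ring $R_f[f/g]$ is normal and contains $\fa^p/g^q$ and $g/f$, so it contains $R_g[g/f]$. The hypothesis is symmetric in $f$ and $g$, and therefore
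$$R_f[f/g]=R_g[g/f].$$
In other words, as a variety over $X$, the same $W$ is an open neighborhood of the zero fiber both in $\Spec R_f$ and in $\Spec R_g$. We may thus compute $H^i_e(f,\fa)$ and $H^i_e(g,\fa)$ from $\Psi^W_f$ and $\Psi^W_g$, respectively. These are isomorphic by Lemma \ref{unit}, since $g=(1+u)f$.
\end{proof}

\section{The perturbation theorem, and examples}

\subsection{The invariant $e(f)$}\label{scn:e}
If $\gamma$ is an arc centered at a point $y\in f^{-1}(0)$ and not contained in $f^{-1}(0)$, then the chain rule gives
\begin{equation}\label{chain}
\ord_\gamma f\geq\ord_\gamma\fm_y+\ord_\gamma J_f,
\end{equation}
where $\fm_y$ is the ideal of $y$. The radial arcs are those centered at $x$ for which equality holds. A smooth arc with general tangent direction is radial, so $e(f)\geq{\rm mult}_x(f)$. In particular, the function $g$ in Theorem \ref{main} is nonzero.

\begin{proposition}\label{formula_e}
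Let $X'\to X$ be a log resolution of $f\cdot\fm\cdot J_f$. For each component $E_i$ of the divisor of $f$ on $X'$, let $N_i$, $m_i$, and $k_i$ be the orders of $f$, $\fm$, and $J_f$ along $E_i$. Then
$$e(f)=\max\{N_i/m_i\mid m_i>0\ \text{and}\ N_i=m_i+k_i\}.$$
\end{proposition}

\begin{proof}
We apply (\ref{chain}) to the image of an arc transverse to $E_i$ at a general point. This gives $N_i\geq m_i+k_i$, with strict inequality if $m_i=0$. If equality holds, the arc is radial and its ratio of orders is $N_i/m_i$. Conversely, let $\gamma$ be a radial arc, whose lift to $X'$ has order $\nu_i$ along $E_i$. We have $\sum\nu_i(N_i-m_i-k_i)=0$, so $\nu_i=0$ unless $N_i=m_i+k_i$. Hence $\ord_\gamma f/\ord_\gamma\fm=\sum\nu_iN_i/\sum\nu_im_i$ is at most the maximum in the statement.
\end{proof}

\begin{example}[{\bf Homogeneous polynomials}]\label{homogeneous}
If $f$ is homogeneous of degree $d$ and $x=0$, then $e(f)=d$. Indeed, write a radial arc as $\gamma(t)=t^m\gamma_0(t)$, with $\gamma_0(0)\neq0$. We have
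$$\ord_\gamma f=md+\ord_{\gamma_0}f\quad\text{and}\quad\ord_\gamma\fm+\ord_\gamma J_f=md+\ord_{\gamma_0}J_f.$$
By (\ref{chain}) applied to $\gamma_0$, these can be equal only if $f(\gamma_0(0))\neq0$, in which case $\ord_\gamma f=md$.
\end{example}

\subsection{Stabilization}\label{scn:stab}
The next lemma says that the topology of the Milnor fiber over $\eta$ is concentrated in a ball of radius comparable to $|\eta|^{1/e(f)}$.

\begin{lemma}\label{no_critical}
If $e\geq e(f)$ is rational, then there are $c,\epsilon_0>0$ with the following property: at a point with $|z|\leq\epsilon_0$ and $0<|f|<c|z|^e$, the restriction of $|z|^2$ to the fiber of $f$ through that point is not critical.
\end{lemma}

\begin{proof}
The critical points in question form the semialgebraic set $\Sigma$ of points of $U$ where $\partial f/\partial z_i=\kappa\overline{z}_i$ for all $i$, for some $\kappa\in\CC^*$. Suppose that the assertion fails. By the curve selection lemma, applied to the graph of $|f|/|z|^e$ over $\Sigma$, there is a real analytic arc $\gamma$ with $\gamma(0)=x$, with $\gamma(t)\in\Sigma$ for small $t>0$, and such that
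$$\ord_\gamma f>e\cdot\ord_\gamma\fm.$$
Along $\gamma$ the factor $\kappa$ is a Laurent series in $t$, of order $\ord_\gamma J_f-\ord_\gamma\fm$, and
$$\frac{d}{dt}f(\gamma(t))=\kappa(t)\sum_i\overline{\gamma_i(t)}\,\gamma_i'(t).$$
The sum on the right has order exactly $2\ord_\gamma\fm-1$. Therefore $\ord_\gamma f=\ord_\gamma\fm+\ord_\gamma J_f$. The complexification of $\gamma$ is thus a radial arc, contradicting $e\geq e(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{truncation}(iv)]
We choose as generators $a_k$ of $\fm^p$ scalar multiples of the monomials of degree $p$, such that $\sum|a_k|^2=|z|^{2p}$. Then
$$F^e_f=F_f\cap\{|z|^e\leq C'|\eta|\},\quad\text{where}\quad C'=C^{1/2q}.$$
If $\epsilon\leq\epsilon_0$ and $C'>1/c$, then by Lemma \ref{no_critical} the function $|z|^2$ has no critical points on the compact set $F_f\cap\{|z|^e\geq C'|\eta|\}$. Hence $F^e_f$ is a deformation retract of $F_f$, and we conclude by Lemma \ref{topological}.
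\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $e=e(f)$ and consider the composition
$$H^i(F_g)\xrightarrow{\ r^i_g\ }H^i_e(g,\fm)\simeq H^i_e(f,\fm)\xrightarrow{\ (r^i_f)^{-1}\ }H^i(F_f).$$
The isomorphism in the middle is given by Theorem \ref{truncation}(iii), and the last map is defined thanks to (iv). The composition respects the mixed Hodge structures and the monodromy by (i), and it is surjective for $i=n-1$ by (ii).
\end{proof}

\begin{example}[{\bf Optimality of the bound}]\label{optimal}
Let $f=z_1^d+\cdots+z_n^d$, with $d\geq2$, and let $g=f-z_n^d$. We have $g-f\in\fm^d$ and $e(f)=d$. However, $H^{n-1}(F_f)\neq0$, while $H^{n-1}(F_g)=0$ because $g$ depends on only $n-1$ variables.
\end{example}

\subsection{Initial forms and Jordan blocks}
For weighted homogeneous polynomials it is better to truncate with respect to an ideal adapted to the weights.

\begin{proposition}\label{weighted}
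Let $g$ be a nonzero polynomial on $\AAA^n$ vanishing at the origin, and let $f$ be its initial form for positive integer weights $\rho_1,\ldots,\rho_n$. Then the conclusion of Theorem \ref{main} holds for $f$ and $g$ at the origin.
\end{proposition}

\begin{proof}
Let $d$ be the weighted degree of $f$ and let $N$ be a common multiple of the weights. We take
$$\fa=(z_1^{N/\rho_1},\ldots,z_n^{N/\rho_n})\quad\text{and}\quad e=d/N.$$
The monomials of $g-f$ have weighted degree at least $d+1$, so $(g-f)^N$ lies in the integral closure of $\fa^{d+1}$. Thus Theorem \ref{truncation}(iii) applies. As in the previous proof, it remains to show that the maps $r^i_f$ are isomorphisms.

If the $a_k$ are the monomial generators of $\fa^d$, then the functions $a_k/f^N$ are invariant under the $\CC^*$-action defined by the weights. For small $\eta$, this action identifies the inclusion $F^e_f\subseteq f^{-1}(\eta)$ with the inclusion of $f^{-1}(1)\cap\{\sum|a_k|^2\leq C\}$ in $f^{-1}(1)$. This is a homotopy equivalence for $C\gg0$, because $\sum|a_k|^2$ is a proper real polynomial function, with finitely many critical values on $f^{-1}(1)$. For a weighted homogeneous polynomial, the inclusion $F_f\subseteq f^{-1}(\eta)$ of the local Milnor fiber in the global one is also a homotopy equivalence. Hence so is $F^e_f\subseteq F_f$, and we apply Lemma \ref{topological}.
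\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
In both cases we have a surjection of mixed Hodge structures $H^{n-1}(F_g)\to H^{n-1}(F_f)$ that commutes with $T$. Such a morphism is strict for the Hodge and weight filtrations, which gives (i).

If $g$ has an isolated critical point, the weight filtration on $H^{n-1}(F_g)_\lambda$ is the monodromy filtration centered at $c_\lambda$; see \cite{Ste77}. Hence $\dim\gr^W_{c_\lambda+k}H^{n-1}(F_g)_\lambda$ is the number of Jordan blocks with eigenvalue $\lambda$ whose size is $>|k|$ and congruent to $k+1$ modulo $2$. Thus (ii) follows from (i).
\end{proof}

\begin{remark}\label{deligne}
If $f$ is homogeneous of degree $d$ and $M=f^{-1}(1)$, then the mixed Hodge structure on $H^i(F_f)$ is the one on the cohomology of the affine variety $M$. This can be seen from our construction. For $\fa=\fm$ and $e=d$, the variety $Y$ is the quotient of $M\times\AAA^1$ by a free action of $\mu_d$, and $f$ pulls back to the $d$-th power of the coordinate on $\AAA^1$. Therefore $\Psi^Y_f$ is the push-forward of $\QQ_M$ to $Y_0=M/\mu_d$.
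\end{remark}

\begin{example}[{\bf Products of squares}]\label{squares}
Let $g$ have an isolated critical point and tangent cone $f=(z_1\cdots z_n)^2$. Then $M$ consists of two copies of $(\CC^*)^{n-1}$, exchanged by the monodromy, so $H^{n-1}(F_f)_{-1}$ has dimension $1$ and weight $2n-2$. By Corollary \ref{cor_main}, the monodromy of $g$ has a Jordan block of size $n$. Malgrange \cite{Mal73} showed this for $g=f+\sum z_i^{2n+2}$; we see that the higher order terms play no role.

More generally, let $f=(h_1\cdots h_k)^2$, with $1\leq k\leq n-1$, where the forms $h_i$ define smooth hypersurfaces in $\PP^{n-1}$ whose union $D$ has simple normal crossings. In this case $M$ is the disjoint union of the varieties $h_1\cdots h_k=\pm1$, and
$$H^{n-1}(F_f)_{-1}\simeq H^{n-1}(\PP^{n-1}\smallsetminus D,\CC).$$
The graded piece of weight $n-1+k$ is a Tate twist of the primitive middle cohomology of the complete intersection $Z=\{h_1=\cdots=h_k=0\}$. Consequently, every isolated singularity with tangent cone $f$ has at least $\dim H^{n-1-k}_{\rm prim}(Z)$ Jordan blocks with eigenvalue $-1$ and size $>k$.
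\end{example}

\begin{example}[{\bf Hyperplane arrangements}]
Let $f$ be a product of linear forms, possibly with repetitions, and let $D\subset\PP^{n-1}$ be its zero locus. The group $H^{n-1}(F_f)_1\simeq H^{n-1}(\PP^{n-1}\smallsetminus D,\CC)$ is pure of weight $2n-2$. Hence every isolated singularity with tangent cone $f$ has at least $b_{n-1}(\PP^{n-1}\smallsetminus D)$ Jordan blocks with eigenvalue $1$ and size $n-1$, which is the largest size possible for this eigenvalue.
\end{example}

\section{Bernstein--Sato polynomials}

Roots of Bernstein--Sato polynomials can jump in families with constant Hodge numbers, so Theorem \ref{bfunction} does not follow from Theorem \ref{main}. We use instead the small cycles provided by Lemma \ref{no_critical} in order to compare period integrals. In this part all sheaves are analytic.

\subsection{Saturated Brieskorn lattices}
The groups $H^{n-1}(F_f,\CC)$ form a local system on a small punctured disc, with coordinate $t$. Let $\cG_f$ be the $\CC\{t\}[t^{-1}]$-vector space of germs of holomorphic sections with moderate growth of the associated flat bundle. For $\beta\in\QQ$, we denote by $V^\beta\cG_f$ the lattice of sections whose expansion in terms of the functions $t^a(\log t)^k$ involves only exponents $a\geq\beta$. By Malgrange's theorem on asymptotic expansions, every $\omega\in\Omega^n_{X,x}$ defines a section
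$$\sigma_f(\omega)=[\omega/df]\in V^{>-1}\cG_f;$$
see \cite{Mal74}, and \cite{BS} for a treatment of non-isolated singularities. These sections satisfy
\begin{equation}\label{relations}
\sigma_f(f\omega)=t\sigma_f(\omega)\quad\text{and}\quad\sigma_f(d\theta)=\partial_t\sigma_f(df\wedge\theta).
\end{equation}

The image $H_f$ of $\sigma_f$ is a lattice in $\cG_f$. Indeed, it is a $\CC\{t\}$-submodule of $V^{>-1}\cG_f$. It has full rank because the open Milnor ball and the open Milnor fiber are Stein, so that the classes $[\omega/df]$ span the cohomology of each fiber. The saturation
$$\tH_f=\sum_{k\geq0}(\partial_tt)^kH_f\subseteq V^{>-1}\cG_f$$
is a lattice as well.

\begin{definition}
We denote by $\beta_f(s)$ the minimal polynomial of the action of $s=-\partial_tt$ on $\tH_f/t\tH_f$.
\end{definition}

For an isolated critical point, a theorem of Malgrange \cite{Mal75} says that $b_{f,x}=(s+1)\beta_f$. In general we have the following.

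\begin{lemma}\label{compare_b}
The polynomial $\beta_f$ divides $b_{f,x}$. If $\alpha$ is as in Theorem \ref{bfunction}, then $-\alpha$ has the same multiplicity as a root of both polynomials.
\end{lemma}

\begin{proof}
Let $B_f=\bigoplus_k\shO_X[1/f]\partial_t^k\delta$ be the push-forward of $\shO_X[1/f]$ by the graph embedding of $f$, so that $t\delta=f\delta$ and $\partial_{z_i}\delta=-(\partial f/\partial z_i)\partial_t\delta$. If $G=\Dmod_X[s]\delta$, then $b_{f,y}$ is the minimal polynomial of $s$ on $(G/tG)_y$. For a $\Dmod_X$-module $\mathcal M$ we put $\Gamma(\mathcal M)=(\Omega^n_X\otimes_{\Dmod_X}\mathcal M)_x$. By (\ref{relations}), the rule $\omega\otimes\partial_t^k\delta\mapsto\partial_t^k\sigma_f(\omega)$ extends to a $\CC[t^{\pm1}]\langle\partial_t\rangle$-linear map $\Gamma(B_f)\to\cG_f$. It induces surjections
\begin{equation}\label{period_map}
\Gamma(t^jG)\longrightarrow t^j\tH_f\quad\text{for all}\quad j\in\ZZ.
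\end{equation}
In particular $\tH_f/t\tH_f$ is a quotient of $\Gamma(G/tG)$, which proves the first assertion.

For the second assertion, we indicate by a subscript $\alpha$ the generalized eigenspace on which $s+\alpha$ is nilpotent. Fix $k\gg0$, and let $Q=(t^{-k}G/t^kG)_\alpha$. By \cite{Mal83}, this $\Dmod_X$-module corresponds to the summand of the nearby cycles with eigenvalue $\lambda=\exp(-2\pi i\alpha)$. The hypothesis on $\alpha$ implies that, near $x$, it is supported at $x$. Hence $\Gamma(Q)$ has dimension $\dim H^{n-1}(F_f)_\lambda$, and so does $(t^{-k}\tH_f/t^k\tH_f)_\alpha$. The surjection between these two spaces given by (\ref{period_map}) is therefore an isomorphism, and for $-k\leq j\leq k$ it carries the image of $\Gamma(t^jG)$ onto that of $t^j\tH_f$. By Kashiwara's equivalence, $\Gamma$ is exact and faithful on $\Dmod_X$-modules supported at $x$. We conclude that
$$\Gamma\big((G/tG)_\alpha\big)\simeq(\tH_f/t\tH_f)_\alpha,$$
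and that $s$ has the same minimal polynomial on this space as on the stalk of $(G/tG)_\alpha$ at $x$.
\end{proof}

\begin{lemma}\label{contains_V}
We have $V^{n-1}\cG_f\subseteq t\tH_f$.
\end{lemma}

\begin{proof}
By a theorem of Saito \cite[Theorem 0.4]{Sai94}, all roots of $b_{f,x}$ are $>-n$. In view of Lemma \ref{compare_b}, the eigenvalues of $\partial_tt$ on $\tH_f/t\tH_f$ are $<n$. The same then holds on $t^{-k}\tH_f/t\tH_f$, for every $k\geq0$. For $k\gg0$ this space contains the image of $V^{n-1}\cG_f$, on which the eigenvalues of $\partial_tt$ are $\geq n$. This image is thus $0$.
\end{proof}

\subsection{Comparison of periods}

\begin{theorem}\label{divisibility}
If $g-f\in\fm^d$ with $d\geq(n+1)e(f)$, then there is a morphism of connections $\rho\colon\cG_g\to\cG_f$ such that $\rho(\tH_g)=\tH_f$. In particular, $\beta_f$ divides $\beta_g$.
\end{theorem}

\begin{proof}
Put $e=e(f)$ and $h=g-f$. With $c$ as in Lemma \ref{no_critical}, fix $C>3/(2c)$. For small $t\in\CC^*$, we consider
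$$B_t=\{|z|^e\leq C|t|\}\quad\text{and}\quad A_t=\{z\in B_t\mid |f(z)-t|=|t|/2\}.$$
If $|\zeta-t|\leq|t|/2$, the lemma shows that $f^{-1}(\zeta)$ is transverse to the boundary of $B_t$, and that $f^{-1}(\zeta)\cap B_t$ is a deformation retract of the Milnor fiber over $\zeta$. The sets $A_t$ therefore form a locally trivial family. Moreover, transporting cycles over the circle $|\zeta-t|=|t|/2$ defines a tube map $\xi\mapsto\tau(\xi)$ from the $(n-1)$-st homology of the Milnor fiber over $t$ to $H_n(A_t)$. By Leray's residue formula,
\begin{equation}\label{leray}
\int_\xi\frac{\omega}{df}=\frac{1}{2\pi i}\int_{\tau(\xi)}\frac{\omega}{f-t}.
\end{equation}

On $B_t$ we have $|h|=O(|t|^{d/e})$. Since $d>e$, it follows that $|g-t|\geq|t|/4$ on $A_t$ for small $t$. Hence $A_t\subseteq B\smallsetminus g^{-1}(t)$, where $B$ is an open Milnor ball for $g$. As $B$ is contractible, the tube map for $g$ is an isomorphism
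$$H_{n-1}\big(B\cap g^{-1}(t)\big)\simeq H_n\big(B\smallsetminus g^{-1}(t)\big).$$
Let $\xi'$ be the class whose tube is $\tau(\xi)$. The assignment $\xi\mapsto\xi'$ is a morphism of local systems, and we take $\rho$ to be induced by its transpose. Applying (\ref{leray}) and its analogue for $g$, we obtain
\begin{equation}\label{difference}
\big\langle\rho\sigma_g(\omega)-\sigma_f(\omega),\xi\big\rangle=-\frac{1}{2\pi i}\int_{\tau(\xi)}\frac{h\,\omega}{(f-t)(g-t)}.
\end{equation}

We estimate this for a flat family $\xi=\xi(t)$, with $t$ real and positive. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR}, the family $A_t$ is trivial over some interval $(0,t_0)$. Hence $\tau(\xi(t))$ can be represented by a semialgebraic family of $n$-dimensional cycles in $A_t$, with constant coefficients. By the Cauchy--Crofton formula, the volume of an $n$-dimensional member of a fixed semialgebraic family that is contained in a ball of radius $r$ is $O(r^n)$; see \cite[Chapter 5]{YC}. Our cycles thus have volume $O(t^{n/e})$, and (\ref{difference}) is $O(t^{(d+n)/e-2})$. The exponent is larger than $n-1$. Using Lemma \ref{contains_V}, we conclude that
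$$\rho\sigma_g(\omega)-\sigma_f(\omega)\in V^{n-1}\cG_f\subseteq t\tH_f\quad\text{for all}\quad\omega\in\Omega^n_{X,x}.$$

Since $\rho$ commutes with $t$ and $\partial_t$, and since $\tH_f$ and $t\tH_f$ are preserved by $\partial_tt$, this gives
$$\rho(\tH_g)\subseteq\tH_f\quad\text{and}\quad\rho(\tH_g)+t\tH_f=\tH_f.$$
Nakayama's lemma implies $\rho(\tH_g)=\tH_f$. In particular $\tH_f/t\tH_f$ is a quotient of $\tH_g/t\tH_g$ as a $\CC[s]$-module, so $\beta_f$ divides $\beta_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bfunction}]
By Lemma \ref{compare_b}, the polynomial $(s+\alpha)^m$ divides $\beta_f$. This divides $\beta_g$ by Theorem \ref{divisibility}, and $\beta_g$ divides $b_{g,x}$ by Lemma \ref{compare_b} applied to $g$.
\end{proof}

\begin{example}[{\bf Roots that do not persist}]
Some assumption on the nearby points is needed in Theorem \ref{bfunction}. If $f=z_1^2$ on $\AAA^2$, then $-1/2$ is a root of $b_{f,y}$ at every point $y$ of the line $z_1=0$. On the other hand, the roots of the Bernstein--Sato polynomial of $g=z_1^2+z_2^d$ are $-1$ and $-\frac12-\frac kd$, for $1\leq k\leq d-1$. Thus $-1/2$ is not among them, for any $d$.
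\end{example}

\end{document}
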